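\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[unicode=true]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\irk}{irk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Falgebra}[1]{\F_p[\![#1]\!]}
\newcommand{\Fbar}{\overline{\F}_p}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

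\begin{document}

\title[Completed group algebras that are Sylvester domains]{Pro-$p$ groups whose completed group algebra is a Sylvester domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the finitely generated pro-$p$ groups $G$ for which $\Falgebra{G}$ is a Sylvester domain. In particular, if $\cd G\le 2$ and the second mod $p$ homology of the open subgroups of $G$ grows sublinearly, then $\Falgebra{G}$ is a coherent Sylvester domain and $G$ is coherent. This applies, without assuming Iwasawa's conjecture $\mu=0$, to the Galois group of the maximal pro-$p$ extension unramified outside $p$ of any totally imaginary number field containing the $p$th roots of unity. We also show that the inner rank over $\Falgebra{G}$ is the limit of the normalized ranks over the finite quotients of $G$ whenever the graded ring of $\Falgebra{G}$ is a Sylvester domain.
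\end{abstract}

\maketitle

\section{Introduction}

The inner rank $\irk_S(A)$ of an $m\times n$ matrix $A$ over a ring $S$ is the least $k$ such that $A$ is the product of an $m\times k$ and a $k\times n$ matrix. Following W. Dicks and E. Sontag \cite{DS78}, a non-zero ring $S$ is a \emph{Sylvester domain} if $\irk_S(A)+\irk_S(B)\le m$ whenever $A$ has $m$ columns and $AB=0$. Such a ring has the best possible embedding into a division ring: every matrix acquires a rank equal to its inner rank.

Let $G$ be a finitely generated pro-$p$ group. The finite quotients of $G$ define a Sylvester matrix rank function $\rk_G$ on the completed group algebra $\Falgebra{G}$ (see Paragraph~\ref{par:finite}). If $G$ is free, then $\Falgebra{G}$ is a Sylvester domain by the work of P. Cohn \cite{Co06}, and $\rk_G=\irk_{\Falgebra{G}}$ by a theorem of A. Jaikin-Zapirain \cite{Ja20}. In \cite{JS24}, A. Jaikin-Zapirain and H. Souza raised the problem of determining the pro-$p$ groups whose completed group algebra is a Sylvester domain. They proved that such a group is finitely presented and of cohomological dimension at most $2$, and they extended the two results on free groups to torsion-free virtually free-by-$\Z_p$ groups. Their argument, like that of F. Henneke and D. L\'opez-\'Alvarez \cite{HL22} for abstract free-by-cyclic groups, builds a division ring out of the free normal subgroup and then shows that it is universal.

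Our main result solves this problem for finitely generated groups. A finite presentation $\langle x_1,\dots,x_d\mid w_1,\dots,w_r\rangle$ of $G$ has a \emph{left Jacobian} $J$, of size $r\times d$, and a \emph{right Jacobian} $J'$, of size $d\times r$. They are the images over $\Falgebra{G}$ of the matrices defined, over the completed group algebra of the free pro-$p$ group, by
\[ w_j-1=\sum_i J_{ji}(x_i-1)=\sum_i (x_i-1)J'_{ij}. \]

\begin{thm}\label{main}
Let $G$ be a finitely generated pro-$p$ group. The following are equivalent:
\begin{enumerate}[label=\upshape(\Alph*)]
\item $\Falgebra{G}$ is a Sylvester domain.
\item There are a finite presentation of $G$, with $r$ relators, and a Sylvester matrix rank function $\rk$ on $\Falgebra{G}$ such that $\rk(J)=\rk(J')=r$.
\end{enumerate}
In this case the ring $\Falgebra{G}$ is coherent, and every non-trivial finitely generated closed subgroup of $G$ satisfies {\upshape(A)} and has a finite presentation with fewer relators than generators.
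\end{thm}

The rank function in (B) is arbitrary: it need not be faithful or integer-valued. For instance, the completed group algebra of a one-relator pro-$p$ group is a Sylvester domain as soon as it embeds in some division ring. The choice $\rk=\rk_G$ gives a criterion in which no ring appears. Put
\[ \beta_2(G)=\inf_{U}\frac{\dim_{\F_p}H_2(U,\F_p)}{|G:U|}, \]
where $U$ runs over the open subgroups of $G$.

\begin{cor}\label{cor:gradient}
Let $G$ be a finitely generated pro-$p$ group with $\cd G\le 2$ and $\beta_2(G)=0$. Then $\Falgebra{G}$ is a coherent Sylvester domain. In particular, it embeds in a division ring, and $G$ is coherent.
\end{cor}

For abstract groups, A. Jaikin-Zapirain and M. Linton \cite{JL25} deduce homological coherence from the vanishing of the second $L^2$-Betti number in dimension two. They assume local indicability or the strong Atiyah conjecture, and this provides a division ring in advance. In Corollary~\ref{cor:gradient} the division ring is part of the conclusion. This allows us to treat groups for which no fibering over $\Z_p$ is known.

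\begin{thm}\label{thm:galois}
The hypotheses of Corollary~\ref{cor:gradient} hold for the following groups.
\begin{enumerate}[label=\upshape(\arabic*)]
\item The Galois group of the maximal pro-$p$ extension of $K$ unramified outside $S$, where $K$ is a totally imaginary number field containing the $p$th roots of unity and $S$ is a finite set of primes of $K$ containing those above $p$.
\item The pro-$p$ completion of an infinite residually-$p$ group $\Gamma$ which has a presentation with $d$ generators and $r$ relators and satisfies $b_1^{(2)}(\Gamma)=d-r-1$.
\end{enumerate}
\end{thm}

Iwasawa's conjecture $\mu=0$ predicts that the groups in (1) are free-by-$\Z_p$ (see \cite[Chap.~XI, \S3]{NSW08}). Thus \cite{JS24} applies to them conditionally, and unconditionally when $K/\Q$ is abelian \cite{FW79}. To our knowledge, neither their coherence nor the absence of zero divisors in their completed group algebras had been established in general. The condition on $b_1^{(2)}$ in (2) holds whenever $\Gamma$ has a finite aspherical presentation and $b_2^{(2)}(\Gamma)=0$.

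We turn to \cite[Question 1]{JS24}, which asks whether $\rk_G=\irk_{\Falgebra{G}}$ when $\Falgebra{G}$ is a Sylvester domain. We show that this is so when the Sylvester property can be seen in the graded ring $\Gr\Falgebra{G}$ associated with the powers of the augmentation ideal. Given a finite presentation with non-trivial relators, expand $w_j-1$ as a power series in the variables $X_i=x_i-1$. We denote its initial form by $f_j$ and write $f_j=\sum_iX_if_{ij}$.

\begin{thm}\label{thm:equality}
Let $G$ be a finitely generated pro-$p$ group. Then $\rk_G=\irk_{\Falgebra{G}}$ in each of the following cases.
\begin{enumerate}[label=\upshape(\arabic*)]
\item $\Gr\Falgebra{G}$ is a Sylvester domain.
\item For some finite presentation of $G$, there is a homomorphism from the ring $\F_p\langle X_1,\dots,X_d\rangle/(f_1,\dots,f_r)$ to a division ring over which $(f_{ij})$ has rank $r$.
\item $G$ is finitely presented, $\cd G\le 2$, and $H_2(G,\Falgebra{t}^n)=0$ for some continuous representation $G\to\GL_n(\Falgebra{t})$ with $n\ge1$.
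\end{enumerate}
\end{thm}

In particular $\rk_G$ takes integer values in these cases, as predicted by the pro-$p$ Atiyah conjecture \cite[Conj.~11.1]{Ja19}. Case (3) contains the main theorem of \cite{JS24} (Remark~\ref{rem:JS}). Case (2) has the following consequence, which covers groups that are not virtually free-by-$\Z_p$ (Example~\ref{ex:BG}).

\begin{cor}\label{cor:examples}
Let $G$ be a finitely generated pro-$p$ group. Then $\rk_G=\irk_{\Falgebra{G}}$ if
\begin{enumerate}[label=\upshape(\arabic*)]
\item $G$ is defined by one relator whose initial form has degree prime to $p$, or
\item some $\chi\in H^1(G,\F_p)$ satisfies $\chi\cup\chi=0$ and $H^1(G,\F_p)\cup\chi=H^2(G,\F_p)$.
\end{enumerate}
\end{cor}

We do not settle \cite[Question 1]{JS24} in general. For finitely generated $G$ our results give
\[ \rk_G=\irk_{\Falgebra{G}}\ \Longrightarrow\ \cd G\le2 \text{ and } \beta_2(G)=0\ \Longrightarrow\ \Falgebra{G}\text{ is a Sylvester domain}, \]
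and we do not know whether either implication can be reversed. In particular, we do not prove that $\rk_G=\irk_{\Falgebra{G}}$ for the groups of Theorem~\ref{thm:galois}.

The paper is organized as follows. Section~\ref{sec:setup} collects the preliminaries. In Section~\ref{sec:kernels} we prove Theorem~\ref{main}. Condition (B) says that the second syzygy of the trivial module has generators which are independent for $\rk$. This property passes to finite modules by d\'evissage and to all finitely presented modules by compactness, and the law of nullity follows. The idea of bounding a second syzygy by means of a dimension function comes from \cite{JL25}.

In Section~\ref{sec:galois} we prove Theorem~\ref{thm:galois}, by counting dimensions in varieties of unitriangular representations.

The proof of Theorem~\ref{thm:equality} occupies the last two sections. The function $\rk_G$ dominates the rank function of every finite module, so an extension of two nearly optimal modules cannot have much larger rank. Arguments of this kind are familiar in the study of general representations of quivers \cite{CB96}. In Section~\ref{sec:equality} we turn this into a factorization of the given matrix, provided that $G$ has long finite modules of a special type, which we call ladders. We construct ladders in Section~\ref{sec:ladders}.

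\section{The setup}\label{sec:setup}

\subsection{General notation}
Throughout, $G$ is a pro-$p$ group generated by $x_1,\dots,x_d$, and $\Lambda=\Falgebra{G}$. The ring $\Lambda$ is local, with maximal ideal
\[ I=\sum_i\Lambda(x_i-1)=\sum_i(x_i-1)\Lambda, \]
and the powers of $I$ form a basis of neighborhoods of $0$. We write $d(U)$ for the minimal number of generators of a pro-$p$ group $U$.

Modules are profinite left $\Lambda$-modules unless otherwise stated. We refer to \cite{Br66,RZ10} for their homological algebra. Finitely generated submodules are closed, and open submodules of $\Lambda^n$ are finitely generated. By Nakayama's lemma, finitely many elements generate a module $N$ if and only if they span $N/IN=H_0(G,N)$. The functors $H_i(G,-)$ commute with inverse limits. Unadorned tensor products and dimensions are over $\F_p$, and $G$ acts diagonally on tensor products.

The \emph{left kernel} of an $m\times n$ matrix $A$ is the module of rows $u\in\Lambda^m$ with $uA=0$. The \emph{right kernel} is the right module of columns $v$ with $Av=0$. We denote by $A^*$ the matrix obtained by transposing $A$ and applying the anti-automorphism of $\Lambda$ induced by $g\mapsto g^{-1}$.

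\subsection{Jacobians}\label{par:fox}
Write $G=F/R$ with $F$ free pro-$p$ on $x_1,\dots,x_d$. Fox derivatives identify $R/R^p[R,R]$ with the left kernel of the column $(x_i-1)_i$ (see \cite[Chap.~V, \S6]{NSW08}). Hence $w_1,\dots,w_r\in R$ generate $R$ as a closed normal subgroup if and only if the rows of $J$ generate this kernel, that is, if and only if
\begin{equation}\label{eq:fox}
\Lambda^r\xrightarrow{\ \cdot J\ }\Lambda^d\longrightarrow\Lambda\longrightarrow\F_p\longrightarrow0
\end{equation}
is exact. If the first map is injective, then $\cd G\le2$. The converse holds when $r$ is minimal. The same statements hold for $J'$ and right modules. In particular, $H_1(G,W)$ is the homology of a complex
\begin{equation}\label{eq:complex}
W^r\xrightarrow{\ J'\ }W^d\longrightarrow W,
\end{equation}
which is natural in the module $W$. Applying $g\mapsto g^{-1}$ to the identity that defines $J$ gives $J'=\diag(x_1^{-1},\dots,x_d^{-1})J^*$.

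\subsection{Sylvester rank functions}
A \emph{Sylvester matrix rank function} on a ring $S$ is a function $\rk$ from matrices over $S$ to non-negative real numbers which vanishes on zero matrices and satisfies $\rk(1)=1$, $\rk(AB)\le\min\{\rk A,\rk B\}$ and
\[ \rk\begin{pmatrix}A&C\\0&B\end{pmatrix}\ge\rk A+\rk B,\quad\text{with equality if }C=0. \]
It follows that $\rk\le\irk_S$, that $\rk$ is unchanged under multiplication by invertible matrices, and that deleting a row lowers the rank by at most $1$. If $A$ has $m$ columns and $AB=0$, then
$\left(\begin{smallmatrix}B&1\\0&A\end{smallmatrix}\right)=\left(\begin{smallmatrix}1\\A\end{smallmatrix}\right)\left(\begin{smallmatrix}B&1\end{smallmatrix}\right)$, and so
\begin{equation}\label{eq:nullity}
\rk A+\rk B\le m.
\end{equation}
A Sylvester domain $S$ embeds in a division ring $\D_S$ over which the rank of every matrix over $S$ equals its inner rank \cite[Thm.~7.5.13]{Co06}. Thus $S$ is a Sylvester domain if and only if $\irk_S$ is a Sylvester matrix rank function.

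\subsection{Finite modules and \texorpdfstring{$\rk_G$}{rk G}}\label{par:finite}
For a non-zero finite module $V$ and an $m\times n$ matrix $A$ over $\Lambda$, put
\[ \rk_V(A)=\frac{\dim AV^n}{\dim V}. \]
We write $\rk_{G/U}$ when $V=\F_p[G/U]$ with $U$ open and normal. Every composition factor of a finite module $W$ is trivial, so $V\otimes W$ has a filtration with $\dim W$ factors isomorphic to $V$. Therefore
\begin{equation}\label{eq:tensor}
\rk_{V\otimes W}\ge\rk_V\qquad(W\neq0).
\end{equation}
If $U$ acts trivially on $V$, then $V\otimes\F_p[G/U]$ is a free $\F_p[G/U]$-module, whence $\rk_V\le\rk_{G/U}$. So $\rk_{G/U}$ increases as $U$ shrinks, and its limit $\rk_G$ is a Sylvester matrix rank function with
\begin{equation}\label{eq:dominate}
\rk_V\le\rk_G\quad\text{for every non-zero finite module }V.
\end{equation}
Since $\F_p[G/U]$ is self-dual, $\rk_G(A^*)=\rk_G(A)$. In particular $\rk_G(J')=\rk_G(J)$.

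\section{Kernels of matrices over completed group algebras}\label{sec:kernels}

In this section we prove Theorem~\ref{main} and Corollary~\ref{cor:gradient}. The key step is the following.

\begin{prop}\label{prop:kernel}
Let $J$ be the left Jacobian of a finite presentation of $G$ with $r$ relators, and let $\rk$ be a Sylvester matrix rank function on $\Lambda$ with $\rk(J)=r$. Then the left kernel of any matrix over $\Lambda$ is free of some finite rank $k$, and a matrix whose rows form a basis of it has rank $k$.
\end{prop}

We divide the proof into two lemmas. Call a finitely generated submodule $K\le\Lambda^m$ \emph{independent} if it is generated by the rows of a matrix $B$ whose rank $\rk B$ equals its number of rows. Such a generating set is minimal, and any two minimal generating sets differ by an invertible matrix. This has two consequences.
\begin{enumerate}[label=(\alph*)]
\item A direct sum $K_1\oplus K_2\le\Lambda^{m_1}\oplus\Lambda^{m_2}$ is independent if and only if $K_1$ and $K_2$ are.
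\item If $K$ is independent, then any $k$ elements of $K$ that are linearly independent modulo $IK$ form a matrix of rank $k$, because they extend to a minimal generating set.
\end{enumerate}

\begin{lem}\label{lem:finite}
If $0\to K\to\Lambda^m\to\Lambda^n\to W\to0$ is exact and $W$ is finite, then $K$ is independent.
\end{lem}
\begin{proof}
Let $0\to K_0\to P_1\to P_0\to W\to0$ be the beginning of a minimal free resolution. As $\Lambda$ is local, the inclusion $K\le\Lambda^m$ is isomorphic to the direct sum of $K_0\le P_1$ and copies of $0\le\Lambda$ and $\Lambda\le\Lambda$. By (a), it suffices to prove the lemma for one such sequence for each $W$.

Apply the horseshoe lemma to \eqref{eq:fox} along a composition series of $W$. If $s=\dim W$, we obtain an exact sequence
\[ \Lambda^{rs}\xrightarrow{\ \cdot J_W\ }\Lambda^{ds}\longrightarrow\Lambda^s\longrightarrow W\longrightarrow0, \]
where $J_W$ is block triangular with $s$ diagonal blocks equal to $J$. Hence $\rk J_W=rs$, and the image of $J_W$ is independent.
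\end{proof}

\begin{lem}\label{lem:limit}
The left kernel $K$ of any $m\times n$ matrix $A$ over $\Lambda$ is finitely generated and independent.
\end{lem}
\begin{proof}
Let $B$ be a matrix whose $k$ rows lie in $K$ and are linearly independent modulo $IK$. It is enough to show that $\rk B=k$. Indeed, this gives $k\le m$, so the closed submodule $K$ is finitely generated, and we may then take for $B$ a minimal generating set.

Put $N=\Lambda^mA$ and $N_j=N+I^j\Lambda^n$. Extend the rows of $A$ to a finite generating set of $N_j$, and let $K_j\le\Lambda^m\oplus\Lambda^{t_j}$ be its module of relations. Then $K\le K_j$, and we have a commutative diagram with exact rows
\[
\begin{array}{ccccccc}
0&\to&H_1(G,N)&\to&K/IK&\to&\F_p^m\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&H_1(G,N_j)&\to&K_j/IK_j&\to&\F_p^{m+t_j}.
\end{array}
\]
The right vertical map is injective, so the other two have the same kernel. Since $N=\bigcap_jN_j$, we have $H_1(G,N)=\varprojlim H_1(G,N_j)$. Thus these kernels form a descending chain with trivial intersection, and for large $j$ they meet the finite span of the rows of $B$ trivially.

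For such $j$ the rows of $B$ are linearly independent modulo $IK_j$. The module $\Lambda^n/N_j$ is finite, so $K_j$ is independent by Lemma~\ref{lem:finite}. By (b), $\rk B=k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
By Lemma~\ref{lem:limit}, a left kernel is generated by the $k$ rows of a matrix $B$ with $\rk B=k$. The left kernel of $B$ is in turn generated by the $k_1$ rows of a matrix $B_1$ with $\rk B_1=k_1$. As $B_1B=0$, inequality \eqref{eq:nullity} gives $k_1+k\le k$. So $k_1=0$, and the rows of $B$ are a basis.
\end{proof}

For the converse implication we use a standard property of Sylvester domains (compare \cite{DS78} and \cite[Sec.~3]{JS24}).

\begin{lem}\label{lem:converse}
Let $S$ be a Sylvester domain, $K$ the left kernel of a matrix $A$ over $S$, and $k$ the largest inner rank of a matrix with rows in $K$. Then every finite subset of $K$ lies in a $k$-generated submodule of $K$.
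\end{lem}
\begin{proof}
Enlarge the subset so that it forms the rows of a matrix $B$ of inner rank $k$, and write $B=B_1B_2$, where $B_1$ has $k$ columns. Then $B_1$ has rank $k$ over $\D_S$, so $B_1B_2A=0$ implies $B_2A=0$. The rows of $B_2$ generate the required submodule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(A) $\Rightarrow$ (B). Apply Lemma~\ref{lem:converse} to the left kernel $K$ of the column $(x_i-1)_i$. It gives $\dim K/IK\le k$. By Paragraph~\ref{par:fox}, $G$ has a presentation with $r\le k$ relators. Every matrix with rows in $K$ is a left multiple of $J$, so $k\le\irk J\le r$. Thus $\irk J=r$, and $\irk J'=\irk J^*=r$. We take $\rk=\irk_\Lambda$.

(B) $\Rightarrow$ (A). Suppose that $AB=0$, where $A$ has $m$ columns. Let the $k$ rows of $A_1$ be a basis of the left kernel of $B$, and let the $k'$ columns of $B_1$ be a basis of the right kernel of $A_1$. By Proposition~\ref{prop:kernel} and its version for right modules, which uses $\rk J'=r$, these bases exist and $\rk A_1=k$, $\rk B_1=k'$. The matrix $A$ is a left multiple of $A_1$, and $B$ is a right multiple of $B_1$. Since $A_1B_1=0$, inequality \eqref{eq:nullity} yields
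\[ \irk A+\irk B\le k+k'=\rk A_1+\rk B_1\le m. \]
Hence $\Lambda$ is a Sylvester domain. It is coherent because all left and right kernels are finitely generated.

Finally, let $H\ne1$ be a closed subgroup generated by $y_1,\dots,y_s$. Let $K_H$ and $K$ be the left kernels of the column $(y_i-1)_i$ over $\Falgebra{H}$ and over $\Lambda$. As $\Lambda$ is a free profinite $\Falgebra{H}$-module, $K=\Lambda\widehat\otimes_{\Falgebra{H}}K_H$, and so $H_0(H,K_H)=H_0(G,K)$. By Proposition~\ref{prop:kernel}, applied to $\irk_\Lambda$, the module $K$ is free of finite rank $k$ and its bases have inner rank $k$. The column is non-zero, so $k\le s-1$. Hence $H$ has a presentation on $y_1,\dots,y_s$ with $k$ relators, and the rows of its left Jacobian are a basis of $K$. Both Jacobians of this presentation have rank $k$ for the restriction of $\irk_\Lambda$ to $\Falgebra{H}$, so $H$ satisfies (B).
\end{proof}

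\begin{proof}[Proof of Corollary~\ref{cor:gradient}]
Some open subgroup of $G$ is finitely presented, and so $G$ is too. Take a presentation with $r$ minimal. Then $J'$ is injective, and by Shapiro's lemma $H_2(U,\F_p)$ is the kernel of $J'$ on $\F_p[G/U]^r$ for every open subgroup $U$. By \eqref{eq:dominate}, $\rk_G(J')=r-\beta_2(G)=r$. Now apply Theorem~\ref{main} with $\rk=\rk_G$.
\end{proof}

\section{Galois groups and pro-\texorpdfstring{$p$}{p} completions}\label{sec:galois}

Both parts of Theorem~\ref{thm:galois} rest on the following estimate.

\begin{prop}\label{prop:torsion}
Let $P$ be a finitely generated pro-$p$ group and $U_1\ge U_2\ge\cdots$ open normal subgroups with trivial intersection. Let $T_i$ be the torsion subgroup of $U_i^{\mathrm{ab}}$. If $|T_i|\le C^{|P:U_i|}$ for some constant $C$, then $d(T_i)/|P:U_i|\to0$.
\end{prop}

\begin{lem}\label{lem:dimension}
Let $U$ be a pro-$p$ group with $d=d(U)<\infty$, and let $\gamma$ be the infimum of $d(U')/|U:U'|$ over the open normal subgroups $U'$ of $U$. Let $q$ be a power of $p$. If a decomposition of $U^{\mathrm{ab}}$ into non-trivial procyclic groups has $s$ factors of order at most $q$, then
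\[ s\le\binom{q+1}{2}(d-\gamma). \]
\end{lem}
\begin{proof}
Choose generators of $U$ which lift generators of the procyclic factors. Put $k=\Fbar$ and let $\UT_m$ be the group of upper unitriangular matrices over $k$. Let $\mathcal X_m$ be the set of tuples in the affine space $\UT_m^d$ which define continuous homomorphisms $U\to\UT_m$. It is Zariski closed, because a relator is evaluated by truncating its power series expansion.

We first bound $\dim\mathcal X_m$ from below. Deleting the last row and column gives a surjection $\mathcal X_{m+1}\to\mathcal X_m$. Its fiber over a representation $V=k^m$ is the space of cocycles $Z^1(U,V)$. Let $U'$ be the kernel of the action on $V$. The module $V\otimes_kk[U/U']$ is free of rank $m$ over $k[U/U']$, and it has a filtration with $|U:U'|$ factors isomorphic to $V$. Since $Z^1(U,-)$ is left exact,
\[ |U:U'|\dim_kZ^1(U,V)\ge m\dim_kZ^1(U,k[U/U'])\ge m\,d(U'). \]
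So all fibers have dimension at least $\gamma m$, and by induction $\dim\mathcal X_m\ge\gamma\binom m2$.

Conjugation by $\diag(\lambda^m,\dots,\lambda)$, for $\lambda\in k^\times$, preserves each irreducible component of $\mathcal X_m$. Letting $\lambda\to0$, we see that each component contains the trivial tuple.

Take $m=q+1$. Let $\nu$ be the upper triangular nilpotent Jordan block, and put $\mathcal H=1+\nu k[\nu]\le\UT_m$. Then $\mathcal H^d$ is an affine subspace of dimension $qd$ which meets every component of $\mathcal X_m$. By the affine dimension theorem,
\[ \dim(\mathcal X_m\cap\mathcal H^d)\ge qd-\binom m2(d-\gamma). \]
On the other hand, $\mathcal H$ is abelian, so $s$ fixed coordinates of any tuple in this intersection have order dividing $q$. Since $(1+a_1\nu+\dots+a_q\nu^q)^q=1+a_1^q\nu^q$, these coordinates have $a_1=0$. Hence $\dim(\mathcal X_m\cap\mathcal H^d)\le qd-s$.
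\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torsion}]
We may assume that $P$ is infinite. Put $n_i=|P:U_i|$. By Schreier's inequality, $(d(U)-1)/|P:U|$ does not increase when the open subgroup $U$ shrinks. Let $\beta$ be its infimum. Then $d(U_i)/n_i\to\beta$, and the number $\gamma$ attached to $U_i$ in Lemma~\ref{lem:dimension} is at least $\beta n_i$.

Fix $a\ge1$. By the lemma, $T_i$ has $o(n_i)$ cyclic factors of order at most $p^a$. It has at most $n_i(\log_pC)/a$ cyclic factors of larger order. As $a$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
(1) We use the following classical facts \cite[Chap.~VIII, \S3, and Chap.~X, \S\S4 and 7]{NSW08}. The Galois group $G$ is finitely generated and $\cd G\le2$. If the open subgroup $U$ has fixed field $L$, and $S_L$ is the set of finite primes of $L$ above $S$, then
\[ \dim H^2(U,\F_p)=\dim\Cl_S(L)/p+|S_L|-1, \]
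where the $S$-class group $\Cl_S(L)$ is a quotient of the class group $\Cl(L)$.

Let $\varepsilon>0$. Every finite prime is finitely decomposed in the cyclotomic $\Z_p$-extension of $K$, so some layer $K'$ of it has $|S_{K'}|\le\varepsilon[K':K]$. Let $P$ be the Galois group of the maximal unramified pro-$p$ extension of $K'$. It is finitely generated. Choose a chain $U_i$ in $P$ as in Proposition~\ref{prop:torsion}, with fixed fields $L_i$. By class field theory, $U_i^{\mathrm{ab}}$ is the $p$-part of $\Cl(L_i)$.

Every ideal class of a number field $L$ of discriminant $\Delta_L$ contains an ideal of norm at most $|\Delta_L|^{1/2}$. Hence
\[ |\Cl(L)|\le|\Delta_L|\,\zeta_L(2)\le|\Delta_L|\,\zeta(2)^{[L:\Q]}. \]
Since $|\Delta_{L_i}|=|\Delta_{K'}|^{[L_i:K']}$, the proposition applies, and $\dim\Cl(L_i)/p\le\varepsilon[L_i:K]$ for large $i$. We also have $|S_{L_i}|\le\varepsilon[L_i:K]$. The field $L_i$ corresponds to an open subgroup of $G$, so $\beta_2(G)\le2\varepsilon$.

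(2) The pro-$p$ completion $G$ has the same presentation as $\Gamma$. Take a chain $U_i$ of open normal subgroups of $G$ with trivial intersection, and put $n_i=|G:U_i|$ and $\Gamma_i=\Gamma\cap U_i$. Then $U_i^{\mathrm{ab}}=H_1(\Gamma_i,\Z)\otimes_\Z\Z_p$. Let $\ell\ge1$ bound the lengths of the relators. The torsion of $H_1(\Gamma_i,\Z)$ is that of the cokernel of an integer matrix with $rn_i$ rows of Euclidean length at most $\ell$. By Hadamard's inequality, its order is at most $\ell^{rn_i}$.

Proposition~\ref{prop:torsion} and L\"uck's approximation theorem \cite{Lu94} give
\[ \lim_i\frac{d(U_i)}{n_i}=\lim_i\frac{\dim_\Q H_1(\Gamma_i,\Q)}{n_i}=b_1^{(2)}(\Gamma)=d-r-1. \]
Computing the Euler characteristic of \eqref{eq:complex} for $W=\F_p[G/U_i]$, we find that the kernel of $J'$ on $W^r$ has dimension $d(U_i)-1-(d-r-1)n_i=o(n_i)$. Thus $\rk_G(J)=\rk_G(J')=r$. By Proposition~\ref{prop:kernel} and \eqref{eq:nullity}, the left kernel of $J$ is zero. Hence $\cd G\le2$ and $\beta_2(G)=0$.
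\end{proof}

\section{The equality \texorpdfstring{$\rk_G=\irk_{\Falgebra{G}}$}{rk G = irk}}\label{sec:equality}

We fix a finite presentation of $G$, with right Jacobian $J'$.

\begin{defn}
Let $e\ge1$. An \emph{$e$-ladder of height $h$} is a non-zero finite module $M$ with a chain of submodules $M=M_0>M_1>\dots>M_h=0$ such that:
\begin{enumerate}[label=(L\arabic*)]
\item the factors $M_i/M_{i+1}$ are trivial modules, all of the same dimension;
\item if $0\le i\le h-e$, $v\in M^r$ and $J'v\in M_{i+e}^d$, then $v\in M_i^r$.
\end{enumerate}
\end{defn}

The model is a truncation of $\Falgebra{G/N}$, where $N$ is free and $G/N\cong\Z_p$. We shall prove the following.

\begin{thm}\label{thm:ladder}
If for some $e$ there are $e$-ladders of every height, then $\rk_G=\irk_\Lambda$.
\end{thm}

We need three lemmas. The first one explains the role of ladders. Put $C=3e+1$.

\begin{lem}\label{lem:kill}
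Let $V$ be a finite module with $I^\ell V=0$, and let $M$ be an $e$-ladder of height $C\ell$. Put $X=V\otimes M$ and $Y=V\otimes M/M_\ell$. Then $\dim X=C\dim Y$ and $I^{2\ell}Y=0$. If $B$ is a finite module with $I^{2\ell}B=0$, then every $\eta\in(B\otimes X)^r$ with $J'\eta=0$ maps to zero in $(B\otimes Y)^r$.
\end{lem}
\begin{proof}
The tensor product of modules killed by $I^s$ and $I^t$ is killed by $I^{s+t}$. Together with (L1), this gives the first assertion.

We claim that if $B'$ is a finite module with $I^tB'=0$, and $\ell+te\le C\ell$, then
\[ v\in(B'\otimes M)^r,\quad J'v\in(B'\otimes M_{\ell+te})^d\quad\Longrightarrow\quad v\in(B'\otimes M_\ell)^r. \]
This is clear for $t=0$. If $t>0$, the module $(B'/IB')\otimes M$ is a direct sum of copies of $M$. By (L2) we can write $v=v'+v''$, where $v'$ has entries in $IB'\otimes M$ and $v''$ has entries in $B'\otimes M_{\ell+(t-1)e}$. Then $J'v'$ has entries in $IB'\otimes M_{\ell+(t-1)e}$, and the claim follows by induction. Now take $B'=B\otimes V$ and $t=3\ell$.
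\end{proof}

Next we attach a pairing to an $m\times n$ matrix $A$ over $\Lambda$. Let $W'$ and $W$ be finite modules. We also regard $W'$ as a right module, by $wg=g^{-1}w$. Choose an exact sequence $0\to\Omega\to P\to W\to0$ with $P$ free of finite rank. Since $W'\otimes P$ is free,
\[ H_1(G,W'\otimes W)=\ker(W'\otimes_\Lambda\Omega\to W'\otimes_\Lambda P). \]
Let $u\in(W')^m$ be a row with $uA=0$, and let $v\in W^n$ be a column with $Av=0$. Lift $v$ to $\tilde v\in P^n$, so that $A\tilde v\in\Omega^m$, and put
\[ \langle u,v\rangle=\sum_{i=1}^mu_i\otimes(A\tilde v)_i\in W'\otimes_\Lambda\Omega. \]
As $uA=0$, this element lies in $H_1(G,W'\otimes W)$ and does not depend on the lift. The pairing is bilinear. Lifting homomorphisms to the free modules shows that it is independent of $P$ and natural in $W'$ and $W$.

The second lemma says that the pairing almost vanishes on modules of almost maximal rank. We denote the contragredient of $X$ by $X^*$.

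\begin{lem}\label{lem:orthogonal}
Let $X$ be a finite module such that $\rk_X(A)$ and $\rk_{X^*}(A)$ are at least $\rk_G(A)-\varepsilon$. Let $\mathcal L=\{u\in X^m\mid uA=0\}$, and let $\mathcal R$ be a subspace of $\{v\in X^n\mid Av=0\}$. Then there are subspaces $\mathcal L_0\le\mathcal L$ and $\mathcal R_0\le\mathcal R$, of codimension at most $4\varepsilon\dim X$, with $\langle\mathcal L_0,\mathcal R_0\rangle=0$.
\end{lem}
\begin{proof}
Let $0\to\Omega\to P\to X\to0$ be as above, and let $k$ be a finite extension of $\F_p$. A linear map $\xi\colon X\otimes_\Lambda\Omega\to k$ is the same as a $k$-linear homomorphism of modules $\Omega\otimes k\to X^*\otimes k$. Pushing out along it gives an extension of finite modules over $k$,
\[ 0\to X^*\otimes k\to E\to X\otimes k\to0. \]
Apply the snake lemma to multiplication by $A$ on this sequence. The cokernel of $A$ on $X^*$ is dual to $\mathcal L$, and under this duality the connecting map sends $v$ to $u\mapsto\xi\langle u,v\rangle$. So, if $\rho$ is the rank of the $k$-bilinear form induced by $\xi\langle\ ,\ \rangle$ on $\mathcal L\times\mathcal R$, then
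\[ \big(\rk_X(A)+\rk_{X^*}(A)\big)\dim X+\rho\le2\rk_E(A)\dim X. \]
By \eqref{eq:dominate}, $\rho\le2\varepsilon\dim X$.

We thus have a linear space of bilinear forms over $\Fbar$, all of rank at most $2\varepsilon\dim X$. We argue as in Flanders \cite{Fl62}. Choose a form $\xi_0$ of maximal rank $\rho$, and let $u$ and $v$ lie in its left and right radicals. If $\xi\langle u,v\rangle\ne0$ for some $\xi$, then some minor of $\xi_0+t\xi$ of size $\rho+1$ is a polynomial in $t$ with non-zero linear term, which contradicts maximality. So the two radicals are orthogonal for $\langle\ ,\ \rangle$, and the sum of their codimensions is $2\rho\le4\varepsilon\dim X$.

It remains to descend to $\F_p$. Among the orthogonal pairs $(\mathcal L_0,\mathcal R_0)$ over $\Fbar$ of maximal total dimension, choose one with $\dim\mathcal L_0$ maximal. If $(\mathcal L_1,\mathcal R_1)$ is another such choice, then $(\mathcal L_0+\mathcal L_1,\mathcal R_0\cap\mathcal R_1)$ and $(\mathcal L_0\cap\mathcal L_1,\mathcal R_0+\mathcal R_1)$ are orthogonal pairs, and both must have maximal total dimension. Hence $\mathcal L_1=\mathcal L_0$ and $\mathcal R_1=\mathcal R_0$. The pair is therefore Galois invariant, and so it is defined over $\F_p$.
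\end{proof}

For the third lemma, let $A_0$ be a matrix over $\Lambda$ with $n$ columns, and put
\[ N=\Big\{b\in\Lambda^n\ \Big|\ \rk_G\begin{pmatrix}A_0\\ b\end{pmatrix}=\rk_G(A_0)\Big\}. \]
This set is closed, since $\rk_G$ is the supremum of the locally constant functions $\rk_{G/U}$. Adjoining several rows to $A_0$ increases $\rk_{G/U}$, and hence $\rk_G$, by at most the sum of the increases caused by each row. So adjoining finitely many rows from $N$ does not change $\rk_G(A_0)$, and $N$ is a submodule.

\begin{lem}\label{lem:dependent}
Let $a_1,\dots,a_m\in N$ with $m>\rk_G(A_0)$. Then $a_1,\dots,a_m$ are linearly dependent modulo $IN$.
\end{lem}
\begin{proof}
Let $A$ be the matrix with rows $a_i$, and put $A_1=\left(\begin{smallmatrix}A_0\\A\end{smallmatrix}\right)$. Then $\rk_G(A_1)=\rk_G(A_0)$. Put
\[ c=n-\rk_G(A_1),\qquad \delta=m-\rk_G(A)>0. \]
Let $U$ be an open normal subgroup, and let $\varepsilon=\varepsilon(U)$ be the larger of the values of $\rk_G-\rk_{G/U}$ at $A$ and at $A_1$. We take $U$ so small that $5C\varepsilon<\delta$.

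Construct $X\to Y$ as in Lemma~\ref{lem:kill} with $V=\F_p[G/U]$, and let $X_1$ be its kernel. Each of $X$, $X_1$, $Y$ and their contragredients is a tensor product of $V$ with another module. By \eqref{eq:tensor} and \eqref{eq:dominate}, their rank functions lie between $\rk_{G/U}$ and $\rk_G$.

Apply Lemma~\ref{lem:orthogonal} with $\mathcal R=\{v\in X^n\mid A_1v=0\}$. We use a bar for images under $X\to Y$. Since $\dim\mathcal R\ge c\dim X$ and $\dim(\mathcal R\cap X_1^n)\le(c+\varepsilon)\dim X_1$, we get
\begin{equation}\label{eq:large}
\dim\overline{\mathcal R}_0\ge(c-4\varepsilon)\dim X-(c+\varepsilon)\dim X_1\ge(c-5C\varepsilon)\dim Y.
\end{equation}
In the same way $\dim\overline{\mathcal L}_0\ge(\delta-5C\varepsilon)\dim Y>0$. Choose $u\in\mathcal L_0$ with $\bar u\neq0$. Let $s=\dim\mathcal R_0$, and assemble a basis of $\mathcal R_0$ into one column $v\in(X^s)^n$. Let $K'\le X$ and $K\le X^s$ be the submodules generated by the entries of $u$ and of $v$.

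We claim that $\langle\bar u,\bar v\rangle=0$ in $H_1(G,\overline{K'}\otimes\overline K)$. Represent $\langle u,v\rangle\in H_1(G,K'\otimes K)$ by a cycle $\zeta\in(K'\otimes K)^d$ of \eqref{eq:complex}. Its class vanishes in $H_1(G,X\otimes X^s)$, so $\zeta=J'\eta$ with $\eta\in(X\otimes X^s)^r$. The images of $\eta$ in
\[ \big((Y/\overline{K'})\otimes X^s\big)^r\quad\text{and}\quad\big(X\otimes(Y^s/\overline K)\big)^r \]
are killed by $J'$. By Lemma~\ref{lem:kill}, the entries of $\bar\eta$ lie in
\[ (\overline{K'}\otimes Y^s)\cap(Y\otimes\overline K)=\overline{K'}\otimes\overline K. \]
As $\bar\zeta=J'\bar\eta$, the claim is proved.

Let $N_U=\{b\in\Lambda^n\mid b\bar v=0\}$, so that $\overline K=\Lambda^n/N_U$. Computed with this presentation, the claim says that $\sum_i\bar u_i\otimes a_i=0$ in $\overline{K'}\otimes_\Lambda N_U$. The $\bar u_i$ generate the non-zero module $\overline{K'}$. Applying a non-zero homomorphism $\overline{K'}\to\F_p$, we find $\lambda_i\in\F_p$, not all zero, with $\sum_i\lambda_ia_i\in IN_U$. Thus
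\begin{equation}\label{eq:relation}
\sum_{i=1}^m\lambda_ia_i=\sum_{j=1}^d(x_j-1)b_j,\qquad b_j\in N_U.
\end{equation}
Both $A_0$ and $b_j$ kill $\overline{\mathcal R}_0$. Hence \eqref{eq:large} gives
\begin{equation}\label{eq:almost}
\rk_{G/U}\begin{pmatrix}A_0\\ b_j\end{pmatrix}\le\rk_Y\begin{pmatrix}A_0\\ b_j\end{pmatrix}\le\rk_G(A_0)+5C\varepsilon.
\end{equation}

Now let $U$ run through a chain with trivial intersection. Then $\varepsilon(U)\to0$, while $C$ is fixed. After passing to a subsequence, the $\lambda_i$ are constant and each $b_j$ converges to some $b_j^\infty\in\Lambda^n$. Fix an open normal subgroup $U_0$. Eventually $U\le U_0$, and $b_j$ and $b_j^\infty$ have the same image over $\F_p[G/U_0]$. So \eqref{eq:almost} implies that $\rk_{G/U_0}\left(\begin{smallmatrix}A_0\\ b_j^\infty\end{smallmatrix}\right)\le\rk_G(A_0)$. Therefore $b_j^\infty\in N$, and the limit of \eqref{eq:relation} is the required dependence.
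\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
By Lemma~\ref{lem:dependent} and Nakayama's lemma, the closed submodule $N$ is generated by at most $\rk_G(A_0)$ elements. It contains the rows of $A_0$, so $\irk(A_0)\le\rk_G(A_0)$. The opposite inequality holds for every Sylvester matrix rank function.
\end{proof}

\section{The construction of ladders}\label{sec:ladders}

\subsection{Graded modules}
We first assume the hypothesis of Theorem~\ref{thm:equality}(2). Let $\varphi\colon\F_p\langle X_1,\dots,X_d\rangle\to\D$ be the given homomorphism, and put $m_j=\deg f_j$ and $m=\max\{1,m_1,\dots,m_r\}$. After renumbering the generators, the matrix $(\varphi(f_{ij}))_{i,j\le r}$ is invertible.

We need two facts about a free algebra $\F_p\langle Z\rangle$ and its universal division ring of fractions $\mathcal F$. Recall that a square matrix is full if its inner rank equals its size.
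\begin{enumerate}[label=(F\arabic*)]
\item $\mathcal F$ is the universal localization of $\F_p\langle Z\rangle$ at the full matrices. Every homomorphism from $\F_p\langle Z\rangle$ to a division ring extends to a local subring of $\mathcal F$ in such a way that its kernel is the maximal ideal \cite[Secs.~7.2 and 7.5]{Co06}.
\item Every full matrix becomes invertible under some homomorphism $\F_p\langle Z\rangle\to\Mat_w(\Fbar)$ with $w\ge1$. This goes back to S. Amitsur \cite{Am66}. See \cite{IQS17} for linear matrices, to which the general case reduces by Higman's linearization.
\end{enumerate}
It follows that a finite system of non-commutative polynomial equations over $\F_p$ which is solvable in $\mathcal F$ is solvable in some $\Mat_w(\F_p)$. Indeed, it is solvable in the localization at finitely many full matrices. Their diagonal sum is full, so this localization maps to a matrix ring over a finite field, and hence to one over $\F_p$.

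\begin{lem}\label{lem:graded}
For every $h\ge1$ there is a graded $\F_p\langle X_1,\dots,X_d\rangle$-module $W_0\oplus\dots\oplus W_{h-1}$, killed by $f_1,\dots,f_r$, such that all the $W_k$ have the same finite positive dimension and the maps
\begin{equation}\label{eq:injective}
(f_{ij})\colon\bigoplus_{j=1}^rW_{k-m_j+1}\longrightarrow W_k^d\qquad(0\le k<h)
\end{equation}
are injective. Here $W_k=0$ for $k<0$.
\end{lem}
\begin{proof}
Introduce unknowns $z_{i,k}$ for $1\le i\le d$ and $-m\le k<h$. For a monomial $f=X_{i_1}\cdots X_{i_s}$ put $f[k]=z_{i_1,k-1}\cdots z_{i_s,k-s}$, and extend this notation linearly. Consider, for $0\le k<h$, the conditions
\begin{equation}\label{eq:system}
(f_{ij}[k])_{i,j\le r}\ \text{is invertible},\qquad\sum_{i=1}^dz_{i,k}\,f_{ij}[k]=0\quad(1\le j\le r).
\end{equation}
They have the solution $z_{i,k}=\varphi(X_i)$ in $\D$.

Let $Z$ consist of the unknowns with $k<0$ or $i>r$. By (F1), the map $z_{i,k}\mapsto\varphi(X_i)$ on $Z$ extends to a homomorphism $\psi\colon\mathcal O\to\D$, where $\mathcal O\le\mathcal F$ is a local ring with maximal ideal $\ker\psi$. We define the remaining $z_{i,k}\in\mathcal O$ by induction on $k$, so that $\psi(z_{i,k})=\varphi(X_i)$. At step $k$ the matrix in \eqref{eq:system} is already defined. It is invertible over $\mathcal O$, because its image under $\psi$ is invertible. So the equations determine $z_{1,k},\dots,z_{r,k}$, and by uniqueness of the solution over $\D$ these have the required images.

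Thus \eqref{eq:system} is solvable in $\mathcal F$. Invertibility is expressed by equations in further unknowns, so \eqref{eq:system} is also solvable in some $\Mat_w(\F_p)$. Put $W_k=\F_p^w$ for $0\le k<h$. Let $X_i$ act as $z_{i,k}\colon W_k\to W_{k+1}$ for $k<h-1$, and as zero on $W_{h-1}$. The equations in \eqref{eq:system} show that the $f_j$ act as zero, and the invertibility gives \eqref{eq:injective}.
\end{proof}

We now deform the graded module into a module over $G$.

\begin{prop}\label{prop:lift}
Under the hypothesis of Theorem~\ref{thm:equality}{\upshape(2)}, there are $m$-ladders of every height.
\end{prop}
\begin{proof}
Let $M$ be the module of Lemma~\ref{lem:graded}, and put $M_k=\bigoplus_{l\ge k}W_l$. Let $\mathcal E_s$ be the space of linear endomorphisms of $M$ that send each $M_k$ into $M_{k+s}$. Any $\xi_1,\dots,\xi_d\in\mathcal E_1$ define a continuous action of the free pro-$p$ group, by $x_i\mapsto1+\xi_i$. We show by induction on $s\ge1$ that we can choose $\xi_i\equiv X_i\pmod{\mathcal E_2}$ so that each $w_j-1$ acts as an element of $\mathcal E_{m_j+s}$. For $s=1$ take $\xi_i=X_i$.

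For the inductive step, replace $\xi_i$ by $\xi_i+\theta_i$, where $\theta_i$ is homogeneous of degree $s+1$. Modulo $\mathcal E_{m_j+s+1}$, the action of $w_j-1$ changes by the derivative of $f_j$ in the direction $\theta$. This derivative has the form
\[ \sum_{i=1}^d\theta_if_{ij}+\big(\text{terms }a\theta_ib,\text{ with $a,b$ monomials and }\deg b<m_j-1\big). \]
We need it to equal a prescribed operator of degree $m_j+s$, for every $j$. We define $\theta_1,\dots,\theta_d$ on $W_k$ by induction on $k$. Restrict the $j$th equation to $W_{k-m_j+1}$. The terms $a\theta_ib$ then involve only the values of $\theta_i$ in degrees below $k$. So these $r$ equations prescribe the linear map $(\theta_1,\dots,\theta_d)\colon W_k^d\to W_{k+s+1}$ on the image of \eqref{eq:injective}. They are solvable because \eqref{eq:injective} is injective. This completes the inductive step.

Since $\mathcal E_h=0$, we end with an action of $G$ on $M$, and it satisfies (L1). The entry $J'_{ij}$ acts as $f_{ij}$ modulo $\mathcal E_{m_j}$. Suppose that $0\ne v\in M^r$ and $J'v\in M_{i+m}^d$, with $i+m\le h$. Let $k$ be the largest integer such that $v_j\in M_{k-m_j+1}$ for all $j$. If $k<h$, then $J'v\notin M_{k+1}^d$ by \eqref{eq:injective}. So $k\ge i+m$ in any case, and $v\in M_i^r$. This proves (L2).
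\end{proof}

\subsection{Proof of Theorem~\ref{thm:equality} and examples}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Case (2) follows from Proposition~\ref{prop:lift} and Theorem~\ref{thm:ladder}.

We reduce (1) to (2). Write $G=F/R$ and $S=\Gr\Lambda=\F_p\langle X_1,\dots,X_d\rangle/\mathfrak r$. By Quillen's theorem \cite{Qu68}, $S$ is the restricted enveloping algebra of the Lie algebra of the Zassenhaus filtration of $G$. Hence $\mathfrak r$ is generated by the initial forms of the elements $w-1$, $w\in R$. Choose a minimal set of generators $f_j$ among these forms, and let $w_j\in R$ be the corresponding elements.

The right kernel of the row $(X_1,\dots,X_d)$ over $S$ is isomorphic to $\mathfrak r/\sum_iX_i\mathfrak r$. The columns $(f_{ij})_i$ generate it, and they form a basis of its quotient by the action of the augmentation ideal. By Lemma~\ref{lem:converse} for right kernels, their number $r$ is finite and equals the inner rank of $(f_{ij})$. So $(f_{ij})$ has rank $r$ over $\D_S$. The group defined by $w_1,\dots,w_r$ maps onto $G$, and this map induces an isomorphism of the graded rings of the completed group algebras. It is therefore an isomorphism, and (2) holds.

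In case (3), take a presentation with $r$ minimal and put $M=\Falgebra{t}^n$. The $\Falgebra{t}$-linear map $J'\colon M^r\to M^d$ has kernel $H_2(G,M)=0$. By the Smith normal form, there is $e_0$ such that $J'v\in t^{j+e_0}M^d$ implies $v\in t^jM^r$, for all $j\ge 0$. Refine the chain $t^jM$ to a chain of $G$-submodules $M_i$ with $\dim M/M_i=i$. Then $M/M_h$ is an $e$-ladder of height $h$ for $e=n(e_0+1)$, and Theorem~\ref{thm:ladder} applies.
\end{proof}

\begin{rem}\label{rem:JS}
Let $G$ be finitely generated and torsion-free, and suppose that an open subgroup $U$ has a free normal subgroup $N$ with $U/N\cong\Z_p$. Then $\cd G\le2$ by Serre's theorem \cite{Se65}. The group $G$ is finitely presented, because $H_1(N,\F_p)$ is finitely generated over $\Falgebra{U/N}\cong\Falgebra{t}$ and so $H_2(U,\F_p)=H_1(U/N,H_1(N,\F_p))$ is finite. The module $\Falgebra{G/N}$ is free of finite rank over $\Falgebra{U/N}$, which acts on the right, and $H_2(G,\Falgebra{G/N})=H_2(N,\F_p)=0$. So Theorem~\ref{thm:equality}(3) gives another proof of \cite[Thm.~1.1]{JS24}.
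\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
We check the hypothesis of Theorem~\ref{thm:equality}(2).

(1) The initial form $f$ of the relator lies in the free restricted Lie algebra on $X_1,\dots,X_d$. Its degree $m$ is prime to $p$, so $f$ is an ordinary Lie polynomial. Let $\mathfrak n$ be the quotient of the free Lie algebra by $f$ and by all elements of degree greater than $m$. The universal enveloping algebra of $\mathfrak n$ is a Noetherian domain, so it embeds in a division ring. It agrees with the free algebra in degrees below $m$. Hence the column $(f_{i1})$ is non-zero over it.

(2) The group $H^2(G,\F_p)$ is finite, so $G$ has a finite minimal presentation. Let $\chi_1,\dots,\chi_d$ be the basis of $H^1(G,\F_p)$ dual to the generators. Up to a common sign, the coefficient of $X_iX_l$ in $w_j-1$ is the value of $\chi_i\cup\chi_l$ on $w_j$ \cite[Prop.~3.9.13]{NSW08}. Since the cup product is onto, every $f_j$ has degree $2$. Consider the homomorphism to $\F_p$ given by $X_i\mapsto\chi(x_i)$. It kills the $f_j$, because $\chi\cup\chi=0$. Up to sign, it sends $(f_{ij})$ to the matrix of the cup product with $\chi$, which has rank $r$.
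\end{proof}

\begin{exmp}\label{ex:BG}
Let $p\ge5$, and consider the pro-$p$ analogue of the Baumslag--Gersten group,
\[ G=\langle x,y\mid[x,x^y]=x^p\rangle. \]
The initial form of the relator has degree $3$, so $\rk_G=\irk_{\Falgebra{G}}$. In particular $G$ is torsion-free. Since $x^y$ conjugates $x$ to $x^{1+p}$, the subgroup $H=\overline{\langle x,x^y\rangle}$ is a semidirect product $\Z_p\rtimes\Z_p$ with faithful action.

Let $U$ be an open subgroup of $G$. For large $k$, the element $x^{p^k}$ lies in $U$ and is conjugate in $U$ to a different power of itself. The same holds for $(x^y)^{p^k}$. Hence the kernel of any homomorphism $U\to\Z_p$ contains an open subgroup of $H$, and so it is not free. Thus $G$ is not virtually free-by-$\Z_p$.
\end{exmp}

\end{document}
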